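# Speckle correlations measure the overlap matrix of a spin glass, at all orders and all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Edwards-Anderson order parameter is an overlap between two spin configurations. Song *et al.* recently used a decoupling approximation to argue that, above the spin-glass transition, the time-averaged autocorrelation of magnetic x-ray speckle gives the mean square of this overlap. We prove a stronger law: the correlation of any $p$ frames, averaged over the detector in a single run, equals the permanent of their overlap matrix. For $N$ randomly placed spins and $M\gg N$ speckles, with the brightest pixels clipped, the error is $\sqrt{N/M}+N^{-1/2}$ up to logarithms. This bound holds for all spin configurations simultaneously, and hence for every Hamiltonian, temperature and thermal history. The rate $\sqrt{N/M}$ is optimal up to logarithms. At small angles, where $M\ll N$, no law can hold for all configurations. There we prove it for Edwards-Anderson models with symmetric couplings, at any temperature, with error $M^{-1/2}+N^{-1/2}$. Speckles therefore give access to the Parisi overlap distribution and to a test of ultrametricity.

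---

A spin glass orders by remembering its own configuration. Edwards and Anderson (EA) [1] measured this memory by the overlap

$$Q(t,t')=\frac1N\sum_j S_j^z(t)\,S_j^z(t') \tag{1}$$

at widely separated times. Below the transition temperature $T_g$, mean-field theory predicts that overlaps between independent replicas have a nontrivial distribution [2] and are ultrametric [3]. Testing this requires the overlaps of individual pairs of configurations, which a susceptibility does not supply.

Song *et al.* [4] applied resonant magnetic x-ray photon correlation spectroscopy (RM-XPCS) to CuMn above $T_g$. They identified the intensity autocorrelation $g_2-1$ with the time average of a squared overlap. Their derivation drops the phases $e^{i\mathbf q\cdot\mathbf R_j}$, treats different pairs of spins as uncorrelated, and gives no error estimate.

Related identities are known under statistical assumptions. Independent random phases give Gaussian amplitudes [5], and Gaussian amplitudes give the Siegert relation and its higher-order versions [6]. Gaussianity is proved for independent random signs [7] and for regular stationary sequences [8]. It has been tested numerically in coarsening [9], and it can fail for correlated scatterers [10]. Speckle correlations have been used to quantify magnetic memory [11]. Overlaps have been related to conductance fluctuations when spatial spin correlations are neglected [12], and to spectral fluctuations in a mean-field model of random lasers [13].

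The difficulty in an alloy is that the spins are determined by the same atomic positions that fix the phases, through a dependence that is not understood at low temperature. Here we avoid this difficulty by proving the law for all spin configurations at once. The closest mathematical results we know are of two kinds. Bourgain [14] bounded moments uniformly in the coefficients, but only from above and for $N$ a fractional power of $M$. Uniform Gaussianity at small fixed $N/M$ is known for $M\times N$ matrices with independent Gaussian entries [15]. Our matrix $e^{i\mathbf q\cdot\mathbf R_j}$ is generated by only $N$ random positions.

*Correlations of Speckle Frames*:

The illuminated volume contains sites $j$ with positions $\mathbf R_j$ and occupations $n_j\in\{0,1\}$. The pairs $(n_j,\mathbf R_j)$ are independent, and $N=\sum_j\mathbb E\,n_j\ge1$. In a *substitutional alloy* the $\mathbf R_j$ are the lattice sites of a box, each occupied with probability $x$. In an *amorphous alloy* there are $N$ atoms placed uniformly in the box.

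Let $\langle\cdots\rangle$ be the average over a finite set $K$ of wave vectors (pixels), and let $\|g\|_r=\langle|g|^r\rangle^{1/r}$. We say that $K$ contains $M$ speckles if every function $g$ on $K$ obeys

$$\sum_j\mathbb E\Big[n_j\,\big|\langle g\,e^{im\mathbf q\cdot\mathbf R_j}\rangle\big|^2\Big]\le\frac NM\,\|g\|_2^2,\qquad m=1,2. \tag{2}$$

By orthogonality, both alloys satisfy Eq. (2) with $M=|K|$ when $K$ lies on the reciprocal grid of the box. On a lattice we also require the vectors $2\mathbf q$ to be distinct modulo the reciprocal lattice.

Let $\mathcal C$ be the set of complex vectors $c$ with all $|c_j|\le1$. Define the amplitude and the overlap by

$$A_c(\mathbf q)=\frac1{\sqrt N}\sum_jn_jc_j\,e^{i\mathbf q\cdot\mathbf R_j},\qquad Q(c,c')=\frac1N\sum_jn_jc_j\bar c'_j . \tag{3}$$

For dipolar resonant scattering, $c_j$ is $S_j^z(t)$ times the local illumination. We take $c_j$ to be independent of $\mathbf q$. This is appropriate at small angles, and for Ising spins at any angle once the polarization factor is divided out.

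A detector adds intensities over the exposure time, the coherent modes of the beam and the area of a pixel. We therefore define *frame* $a$ by a probability measure $\nu_a$ on $\mathcal C$:

$$I_a(\mathbf q)=\int|A_c(\mathbf q)|^2\,d\nu_a(c). \tag{4}$$

The law to be proved is $\langle I_1\cdots I_p\rangle\approx W_p$, where

$$W_p=\int\operatorname{perm}\big[Q(c^a,c^{a'})\big]_{a,a'=1}^p\ \prod_{a}d\nu_a(c^a). \tag{5}$$

Here $\operatorname{perm}$ is the permanent. Neither side of the law is averaged over disorder or over runs.

A ferromagnetic or spiral configuration has Bragg peaks that dominate high moments. A law valid for all configurations must therefore use clipped intensities $\tilde I_a=\min(I_a,B)$. Define

$$\Delta_p=\sup_{\nu_1,\dots,\nu_p}\big|\langle\tilde I_1\cdots\tilde I_p\rangle-W_p\big|,\qquad \delta^2=\frac NM+\frac1N . \tag{6}$$

The supremum is taken after the atoms are placed, so the spins may depend on the positions in any way.

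*Principal Results*:

**Theorem 1 (all configurations).** There is an absolute constant $C_0$ such that, for $\delta\le1/e$, $B\ge C_0\log(1/\delta)$ and every $p$,

$$\mathbb E\,\Delta_p\le C_p\,B^p\,\delta , \tag{7}$$

where $C_p$ depends only on $p$.

By Markov's inequality, all but a fraction $\eta$ of samples obey the law within $C_pB^p\delta/\eta$ at every temperature, time and field. This includes RKKY alloys, aging states and states with broken replica symmetry. The ratio $N/M$ only has to be a small constant, however large the sample.

**Theorem 2 (optimality).** Consider the amorphous alloy with $N$ divisible by 4 and $M=|K|$ grid points.

(i) Suppose that $K\cap(-K)=\emptyset$, $M\le N^2$, $B=C_0\log(1/\delta)$, and $\delta$ is below an absolute constant. Then $\mathbb E\,\Delta_2\ge c_0\delta$ for an absolute constant $c_0>0$.

(ii) If $M\le N/4$, then for any positions there is a real $c\in\mathcal C$ with $Q(c,c)\ge1/2$ and $A_c=0$ on all of $K$.

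Part (ii) shows that small-angle scattering requires a hypothesis on the spins. Call a random set of frames *sign symmetric* if its joint distribution with $(n_j,\mathbf R_j)$ is unchanged by $c_j\to\sigma_jc_j$, applied in all frames at once, for every fixed choice of signs $\sigma_j$.

**Theorem 3 (any number of speckles).** Sign-symmetric frames satisfy, without clipping and for all $M$ and $N$,

$$\mathbb E\big(\langle I_1\cdots I_p\rangle-W_p\big)^2\le C_p\Big(\frac1M+\frac1N\Big). \tag{8}$$

The hypothesis holds for zero-field EA models with Ising, XY or Heisenberg spins whose couplings, given the positions, are independent and symmetrically distributed. The gauge transformation $\mathbf S_j\to\sigma_j\mathbf S_j$, $J_{jl}\to\sigma_j\sigma_lJ_{jl}$ [16] preserves both the energy and the distribution of the couplings. Hence it preserves the distribution of equilibrium replicas. It also preserves that of Glauber or relaxational Langevin trajectories started from random or equilibrated spins, under any temperature schedule. Theorem 3 is a quantitative, many-frame form of the Salem-Zygmund theorem [7]. Theorem 1 is our main result.

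*Consequences for Experiments*:

The following relations hold within the errors of Theorem 1 or Theorem 3, for uniform coherent illumination.

(a) For two frames, put $g_2=\langle I_1I_2\rangle/\langle I_1\rangle\langle I_2\rangle$. Equation (5) gives

$$g_2-1=\frac{\overline{Q(t_1,t_2)^2}}{\overline{Q(t_1,t_1)}\ \ \overline{Q(t_2,t_2)}}, \tag{9}$$

where the bars average $t_1$ and $t_2$ over the two exposures. Averaging over starting times recovers the identification of Ref. [4] and fixes its normalization. Equation (9) needs no such average, so it also applies during aging.

(b) Ref. [4] attributes part of its low contrast to a factor $1/N$. No such factor appears in Eq. (9). Also, if $g_2-1$ decays as $e^{-\tau/\tau_0}$, the root-mean-square overlap decays with time constant $2\tau_0$.

(c) For Ising configurations that are frozen during each frame, put $i_a=I_a-\langle I_a\rangle$. Then

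$$\langle i_1i_2\rangle=Q_{12}^2,\qquad\langle i_1i_2i_3\rangle=2\,Q_{12}Q_{23}Q_{31}. \tag{10}$$

Frames recorded after independent coolings of one sample are replicas. Pairs of frames give the distribution of $|Q_{ab}|$, which is the Parisi distribution if equilibrium is reached. Triples give the three moduli and the sign of their product. Global spin reversal makes any further sign information unobservable, and these data suffice to test ultrametricity.

The experiment of Ref. [4] has $N\sim10^{11}$, and $M\sim10^4$ speckles within its measured wave vector, so it lies in the regime of Theorem 3. An RKKY alloy is not exactly sign symmetric, and at small angles that symmetry remains a modelling assumption. Theorem 1 removes the assumption when $K$ extends well beyond the inverse spacing of the magnetic atoms. For a ball of radius $q_{\max}$ and magnetic density $n$, one has $M/N\simeq q_{\max}^3/6\pi^2n$.

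Our constants are not optimized, and we do not claim that the bound (7) is numerically small for existing samples. Counting noise and the static charge background are not included. We report no new data, and the theorems do not decide between the Vogel-Fulcher and power-law fits of Ref. [4]. Since Theorem 1 makes no reference to the interactions, it applies equally to other dilute random magnets with classical spins.

## Supplementary Sections

Below, $C$ denotes constants that depend only on $p$. The $\varepsilon_j$ are independent uniform signs, independent of everything else. For a real random variable, put $\|X\|_*=(\mathbb E X_+^2)^{1/2}$, where $X_+=\max(X,0)$. This quantity is monotone, subadditive and positively homogeneous.

Let $\varrho=N^{-1}\sum_jn_j$ and $\Omega=\{\varrho\le2\}$. The Chernoff bound gives $\mathbb P(\Omega^c)\le e^{-N/3}$, and each moment of $\varrho$ is bounded uniformly in $N$. By Cauchy-Schwarz,

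$$\mathbb E[1_{\Omega^c}\varrho^k]\le C e^{-N/6},\qquad 0\le k\le2p. \tag{S1}$$

**A: Comparison with random signs**

The first lemma replaces the worst spin configuration by a random one. Its proof uses symmetrization and contraction [17].

**Lemma.** Let $\mathcal G$ be a nonrandom family of functions with $\|g\|_2\le G$, and let $u(g)\ge0$ be nonrandom and bounded. Then

$$\Big\|\sup_{g\in\mathcal G,\,c\in\mathcal C}\big[|\langle gA_c\rangle|-u(g)\big]\Big\|_*\le2G\delta+\Big\|\sup_{g\in\mathcal G}\big[4|\langle gA_\varepsilon\rangle|-u(g)\big]\Big\|_* . \tag{S2}$$

The same holds if only a fixed subset of the sites is kept, or if $\mathbf q$ is replaced by $2\mathbf q$.

*Proof.* Put $z_j=N^{-1/2}n_j\langle ge^{i\mathbf q\cdot\mathbf R_j}\rangle$. Then

$$\sup_c|\langle gA_c\rangle|=\sum_j|z_j|\le\sum_j|\operatorname{Re}z_j|+\sum_j|\operatorname{Im}z_j|.$$

We treat $f_j=\operatorname{Re}z_j$. The imaginary parts are handled identically. Cauchy-Schwarz and Eq. (2) give $\sum_j\mathbb E|f_j|\le G\sqrt{N/M}\le G\delta$.

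Let $f'_j$ be computed from an independent copy of the sample. By Jensen's inequality and the symmetry of each difference $|f_j|-|f'_j|$,

$$\begin{aligned}\Big\|\sup_g\Big[\sum_j|f_j|-\frac u2\Big]\Big\|_*&\le G\delta+\Big\|\sup_g\Big[\sum_j\varepsilon_j\big(|f_j|-|f'_j|\big)-\frac u2\Big]\Big\|_*\\&\le G\delta+2\Big\|\sup_g\Big[\sum_j\varepsilon_j|f_j|-\frac u4\Big]\Big\|_* .\end{aligned}$$

We now remove the absolute values one site at a time. Condition on everything except $\varepsilon_j$, and call the sum of the other terms $F(g)$. Then $\sup(F+|f_j|)$ equals the larger of the two numbers $\sup(F\pm f_j)$, and $\sup(F-|f_j|)$ is at most the smaller. So replacing $|f_j|$ by $f_j$ cannot decrease $\|\cdot\|_*$.

Finally, $\sum_j\varepsilon_jf_j=\operatorname{Re}\langle gA_\varepsilon\rangle$. The real parts therefore contribute at most half of the right side of Eq. (S2), and so do the imaginary parts. We used only independence, Eq. (2) and $\sum_j\mathbb En_j\le N$, which also hold in the two variants. ∎

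For a single nonrandom $g$, Eq. (2) gives directly

$$\mathbb E|\langle gA_\varepsilon\rangle|^2\le\|g\|_2^2/M. \tag{S3}$$

**B: The weight of bright pixels**

For $\beta\ge0$ and any function $A$ on $K$,

$$\|(|A|-\beta)_+\|_2=\sup_{\|g\|_2\le1}\big[|\langle gA\rangle|-\beta\|g\|_1\big].$$

The lemma therefore implies

$$\Big\|\sup_c\|(|A_c|-\beta)_+\|_2\Big\|_*\le2\delta+\big(\mathbb E\langle(4|A_\varepsilon|-\beta)_+^2\rangle\big)^{1/2}. \tag{S4}$$

First take $\beta=0$ and use $\mathbb E|A_\varepsilon|^2=1$. For any value of $\delta$ we obtain

$$V:=\max_{m=1,2}\ \sup_c\ \langle|A_c(m\mathbf q)|^2\rangle,\qquad\mathbb EV\le C(1+\delta^2). \tag{S5}$$

Now let $\delta\le1/e$ and $\ell=\log(1/\delta)$, so that $1\le\ell\le N$. For $|\lambda|\le\sqrt N$,

$$\mathbb E\,e^{\lambda\operatorname{Re}A_\varepsilon}\le\exp\big[N(\cosh(\lambda/\sqrt N)-1)\big]\le e^{\lambda^2},$$

and likewise for the imaginary part. Choosing $\lambda=\pm\sqrt\ell$ gives

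$$\mathbb P(|A_\varepsilon(\mathbf q)|>y)\le4\exp\big(\ell-y\sqrt{\ell/2}\big). \tag{S6}$$

Integrating this tail shows that the last term of Eq. (S4) is at most $C\delta$ when $\beta\ge17\sqrt\ell$. We fix $C_0=34^2$ and $b=\sqrt B$. Then

$$H:=\sup_c\|(|A_c|-b/2)_+\|_2\quad\text{satisfies}\quad\mathbb EH^2\le C\delta^2. \tag{S7}$$

Write $[z]=z\min(1,2b/|z|)$ for an amplitude clipped at $2b$. Since $|A|>b$ implies $|A|\le2(|A|-b/2)$, every $c\in\mathcal C$ obeys

$$\langle1_{|A_c|>b}\rangle\le H^2,\qquad\langle(|A_c|^2-B)_+\rangle\le4H^2,\qquad\|A_c-[A_c]\|_2\le H. \tag{S8}$$

**C: Proof of Theorem 1**

We always have $\Delta_p\le B^p+p!\,\varrho^p$. By Eq. (S1), the complement of $\Omega$ contributes at most $CB^p\delta$.

*Step 1: reduction to single configurations.* Put $I'_a=\int\min(|A_c|^2,B)\,d\nu_a$. Then $I'_a\le\tilde I_a\le B$ and $\tilde I_a-I'_a\le I_a-I'_a$. By Eq. (S8), replacing every $\tilde I_a$ by $I'_a$ changes the correlation by at most $4pB^{p-1}H^2$.

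Both $\langle\prod_aI'_a\rangle$ and $W_p$ are integrals over $\prod_ad\nu_a$, so we may fix $c^1,\dots,c^p$. Let $\Gamma$ be the set of pixels where all $|A_{c^a}|\le b$. Its complement has weight at most $pH^2$. It remains to prove

$$\mathbb E\Big[1_\Omega\sup_{c^1,\dots,c^p}\Big|\Big\langle1_\Gamma\prod_a|A_{c^a}|^2\Big\rangle-\operatorname{perm}Q\Big|\Big]\le CB^p\delta. \tag{S9}$$

*Step 2: an algebraic identity.* List the $p$ amplitudes and their conjugates as $X_\alpha=\sum_jx_{\alpha j}$, with $\alpha=1,\dots,2p$ and $|x_{\alpha j}|\le n_jN^{-1/2}$. For sets $\Lambda,U$ of labels $\alpha$, define

$$D_\Lambda=\sum_{(j_\alpha)\text{ distinct}}\ \prod_{\alpha\in\Lambda}x_{\alpha j_\alpha},\qquad P_U=\sum_j\prod_{\alpha\in U}x_{\alpha j},\qquad D_\emptyset=1 .$$

With formal variables $t_\alpha$ and $y_j=\sum_\alpha t_\alpha x_{\alpha j}$, we have

$$e^{\sum_jy_j}=\prod_j(1+y_j)\ \exp\Big[\sum_{k\ge2}\frac{(-1)^k}{k}\sum_jy_j^k\Big].$$

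The coefficient of $t_1\cdots t_{2p}$ is

$$\prod_\alpha X_\alpha=\sum_\Lambda D_\Lambda\sum_\pi\prod_{U\in\pi}(-1)^{|U|}(|U|-1)!\,P_U , \tag{S10}$$

where $\pi$ runs over the partitions of the complement of $\Lambda$ into blocks of size at least two.

*Step 3: decoupling.* Fix $\Lambda$ with $s=|\Lambda|\ge1$. We use the random-partition device of decoupling theory [14, 18]. Give each site an independent uniform color from $\Lambda$, and let $Y_\alpha$ be the sum of $x_{\alpha j}$ over the sites of color $\alpha$. A tuple of distinct sites receives prescribed colors with probability $s^{-s}$, so

$$D_\Lambda=s^s\,\mathbb E_{\rm col}\prod_{\alpha\in\Lambda}Y_\alpha .$$

Fix the sample, the spins and $\mathbf q$. On $\Omega$, Hoeffding's inequality for the real and imaginary parts gives

$$\mathbb P_{\rm col}(|Y_\alpha-X_\alpha/s|>y)\le4e^{-y^2/2}.$$

For $\mathbf q\in\Gamma$, it follows that $\mathbb E_{\rm col}\prod|Y_\alpha|^2\le Cb^{2s}$ and $\mathbb P_{\rm col}(\max|Y_\alpha|>2b)\le4se^{-b^2/2}$. By Cauchy-Schwarz, on $\Gamma$,

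$$|D_\Lambda|\le Cb^s,\qquad\mathbb E_{\rm col}\Big|\prod Y_\alpha-\prod[Y_\alpha]\Big|\le Cb^se^{-b^2/4}\le Cb^s\delta . \tag{S11}$$

Outside $\Gamma$ we use $|\prod[Y_\alpha]|\le(2b)^s$. Altogether, on $\Omega$,

$$|\langle1_\Gamma D_\Lambda\rangle|\le s^s\,\mathbb E_{\rm col}\Big|\Big\langle\prod_{\alpha\in\Lambda}[Y_\alpha]\Big\rangle\Big|+Cb^s(\delta+H^2). \tag{S12}$$

*Step 4: randomizing one color at a time.* The coloring is independent of the sample, so we may fix it. Number the colors $1,\dots,s$. Let $Y_\alpha^\varepsilon$ be $Y_\alpha$ with its coefficients replaced by the $\varepsilon_j$, and define

$$\Phi_k=\Big\|\sup\Big|\Big\langle\prod_{\alpha\le k}[Y^\varepsilon_\alpha]\prod_{\alpha>k}[Y_\alpha]\Big\rangle\Big|\Big\|_* ,$$

where the supremum is over all coefficients on the colors $\alpha>k$.

Condition on the occupations, positions and signs of all colors other than $k$. The functions

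$$g=\prod_{\alpha<k}[Y^\varepsilon_\alpha]\prod_{\alpha>k}[Y_\alpha]$$

then form a nonrandom family with $\|g\|_2\le G=(2b)^{s-1}$. We make three moves:

- Replace $[Y_k]$ by $Y_k$. By Eq. (S8) this costs at most $GH$.
- Apply the lemma to the sites of color $k$ with $u=0$, conjugating $g$ if $Y_k$ is a conjugate amplitude.
- Replace $Y_k^\varepsilon$ by $[Y_k^\varepsilon]$, again at a cost of at most $GH$.

Minkowski's inequality over the conditioned variables and Eq. (S7) give

$$\Phi_{k-1}\le4\Phi_k+CG\delta .$$

For $k=s$ the family consists of one function. Unclipping $Y_s^\varepsilon$ and using Eq. (S3) gives $\Phi_s\le CG\delta+GM^{-1/2}\le CG\delta$. Hence $\Phi_0\le CG\delta$ for every coloring, and Eq. (S12) yields

$$\mathbb E\big[1_\Omega\sup|\langle1_\Gamma D_\Lambda\rangle|\big]\le Cb^{s}\delta\qquad(\Lambda\ne\emptyset). \tag{S13}$$

*Step 5: collecting terms.* On $\Omega$, every block in Eq. (S10) has $|P_U|\le2$. There are three kinds of block.

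- A *normal pair* joins an amplitude to a conjugate amplitude. Then $P_U=Q(c^a,c^{a'})$, which does not depend on $\mathbf q$.
- Any other pair has $|P_U|=N^{-1/2}|A_{c^ac^{a'}}(2\mathbf q)|$, so $\langle|P_U|\rangle\le(V/N)^{1/2}$.
- A block of size three or more has $|P_U|\le2N^{-1/2}$.

Multiply Eq. (S10) by $1_\Gamma$ and average over pixels. By Eqs. (S5) and (S11), each term containing a block of the last two kinds contributes at most $CB^p\delta$ to Eq. (S9). By Eq. (S13), so does each term with only normal pairs and $\Lambda\ne\emptyset$. The remaining terms sum to $\langle1_\Gamma\rangle\operatorname{perm}Q$, which differs from $\operatorname{perm}Q$ by at most $CH^2$. This proves Eq. (S9) and the theorem. ∎

**D: Proof of Theorem 2**

(i) Divide the atoms into four equal groups. Let $Y_0,Y_1,Y_2$ be the random-sign amplitudes of the first three. Put

$$h=\min(|Y_0+Y_1|^2,B)-\min(|Y_0-Y_1|^2,B),\qquad f(\mathbf R)=\big\langle h\operatorname{Re}(\bar Y_2e^{i\mathbf q\cdot\mathbf R})\big\rangle .$$

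On the fourth group choose $c_j=\pm1$ with $c_jf(\mathbf R_j)=|f(\mathbf R_j)|$, and call the resulting amplitude $Y_3$.

Consider the four pairs of frames $|Y_0\pm Y_1|^2$ and $|Y_2\pm Y_3|^2$. All four have $W_2=1/4$, so the alternating sum of their clipped correlations is at most $4\Delta_2$. Unclipping the second frames by Eq. (S8) costs at most $8BH^2$. Therefore

$$4\Delta_2\ge4\langle h\operatorname{Re}(\bar Y_2Y_3)\rangle-8BH^2,$$

and taking expectations, with $\mathbf R$ an independent uniform point,

$$4\,\mathbb E\Delta_2\ge\sqrt N\,\mathbb E|f(\mathbf R)|-CB\delta^2. \tag{S14}$$

Define $f_0$ like $f$, with $h$ replaced by $h_0=4\operatorname{Re}(Y_0\bar Y_1)$. Equation (S6), Cauchy-Schwarz and the bound $\mathbb E|Y_0\pm Y_1|^8\le C$ give $\mathbb E\|h-h_0\|_2^2\le C\delta^2$. Orthogonality in $\mathbf R$ and the independence of $Y_2$ then give $\mathbb E|f-f_0|\le C\delta/\sqrt M$.

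Explicitly, with $i,j,l$ in the first three groups respectively,

$$f_0=4N^{-3/2}\sum_{i,j,l}\varepsilon_i\varepsilon_j\varepsilon_l\,\kappa_{ijl},\qquad\kappa_{ijl}=\big\langle\cos\mathbf q\cdot(\mathbf R_i-\mathbf R_j)\,\cos\mathbf q\cdot(\mathbf R-\mathbf R_l)\big\rangle .$$

Since $K\cap(-K)=\emptyset$, we have $\mathbb E\kappa^2=1/(4M)$ and $\mathbb Ef_0^2=1/(16M)$.

Averaging $\kappa_{ijl}^2$ over any one of $\mathbf R_i,\mathbf R_j,\mathbf R_l$ gives at most $1/M$. Hence $\mathbb E\kappa^2\kappa'^2\le M^{-2}$ for different triples, while $\mathbb E\kappa^4\le M^{-1}$. Bonami's inequality [19] states that $\mathbb E_\varepsilon f_0^4\le9^3(\mathbb E_\varepsilon f_0^2)^2$ for a cubic polynomial in independent signs. Thus

$$\mathbb Ef_0^4\le C\big(M^{-2}+M^{-1}N^{-3}\big)\le CM^{-2}.$$

Hölder's inequality gives $\mathbb E|f_0|\ge(\mathbb Ef_0^2)^{3/2}(\mathbb Ef_0^4)^{-1/2}\ge c_1/\sqrt M$ for an absolute constant $c_1>0$. Equation (S14) becomes

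$$4\,\mathbb E\Delta_2\ge(c_1-C\delta)\sqrt{N/M}-C\delta^2\log(1/\delta).$$

Since $M\le N^2$ implies $N/M\ge\delta^2/2$, the claim follows for small $\delta$.

(ii) The condition $A_c=0$ on $K$ imposes $2M$ real linear equations on $c\in[-1,1]^N$. The solution set is a polytope containing $0$. Any vertex of it has at least $N-2M\ge N/2$ coordinates equal to $\pm1$. ∎

**E: Proof of Theorem 3**

By sign symmetry we may multiply every $c_j$ by an independent sign $\varepsilon_j$. This leaves $W_p$ unchanged. Condition on everything except these signs. By Jensen's inequality over $\prod_ad\nu_a$, it suffices to bound $\mathbb E_\varepsilon(\langle F\rangle-w)^2$ uniformly in $c^1,\dots,c^p$, where

$$F(\mathbf q)=\prod_a|A_{\varepsilon c^a}(\mathbf q)|^2,\qquad w=\operatorname{perm}Q .$$

Khintchine's inequality bounds this quantity by $C\varrho^{2p}$. By Eq. (S1), the complement of $\Omega$ contributes at most $C/N$.

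On $\Omega$, expand $\mathbb E_\varepsilon F(\mathbf q)F(\mathbf q')$ in joint cumulants of its $4p$ linear factors. Odd cumulants vanish, second cumulants have modulus at most 2, and those of order four or more are $O(1/N)$. The moment is therefore a sum over pairings, up to $O(1/N)$.

Call a pair normal if it joins an amplitude and a conjugate amplitude from the same one of the two factors $F(\mathbf q)$, $F(\mathbf q')$. The pairings made entirely of normal pairs sum to $w^2$. Every other pairing contains at least two abnormal pairs, because each factor has equally many amplitudes and conjugates.

The covariance of an abnormal pair has modulus $N^{-1/2}|A_{c''}(\mathbf k)|$, with $c''\in\mathcal C$ and $\mathbf k$ one of $2\mathbf q$, $2\mathbf q'$, $\mathbf q\pm\mathbf q'$. In the last case, absorb $e^{\pm i\mathbf q'\cdot\mathbf R_j}$ into $c''$. In every case the mean square over $\mathbf q$ and $\mathbf q'$ is at most $V/N$. Applying Cauchy-Schwarz to two abnormal pairs gives

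$$\big|\mathbb E_\varepsilon\langle F\rangle^2-w^2\big|\le C(1+V)/N .$$

The same expansion for a single factor gives $|\mathbb E_\varepsilon\langle F\rangle-w|\le C(1+V)/N$. Since $|w|\le C$ on $\Omega$,

$$\mathbb E_\varepsilon(\langle F\rangle-w)^2\le C(1+V)/N .$$

By Eq. (S5), the expectation of the right side is at most $C(1/N+1/M)$. ∎
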